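\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bs}{\backslash}
\newcommand{\il}{\int\limits}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vph}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}
\title[Two Global Integrals]
{\bf Unfolding Two Global Integrals in the Exceptional Group $F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginzburg and Hundley constructed two Eulerian integrals from Eisenstein
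series on $F_4$, one for $G_2$ and one for the double cover of $Sp_6$.
We give a short proof that both unfold to Whittaker integrals. In both
cases the double cosets are read off from the signed permutations of
$(2,1,1,0)$, and the theta function is handled by a single flag of
subspaces. No reduced words, structure constants or matrices for the
embedding of $Sp_6$ in $Sp_{14}$ are needed.\\
Keywords: Rankin-Selberg integrals, Whittaker functions, theta functions.\\
2020 Mathematics Subject Classification. Primary: 11F70, Secondary: 11F27, 11F30.
\end{abstract}
\maketitle
\tableofcontents

\section{\bf Introduction}

A global integral of Rankin-Selberg type inherits its meromorphic
continuation from an Eisenstein series. Its Euler product has to be found
by unfolding, usually until the cusp form appears only through its
Whittaker function. In the exceptional groups this step tends to be long.

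In \cite{GH}, Ginzburg and Hundley attach a global integral to each pair
consisting of a unipotent orbit and a maximal parabolic subgroup. Their
main result, announced in their abstract and derived in their subsections
7.2 and 9.3, is that two of these integrals in $F_4$ unfold to Whittaker
integrals, and so are Eulerian. The two integrals are
$$
\il_{[G_2]}\il_{[U]}\vph(g)\psi_U(u)E_\tau(ug,s)\,du\,dg
\qquad\text{and}\qquad
\il_{[Sp_6]}\il_{[U]}\vph(g)\theta(ug)E_\tau(ug,s)\,du\,dg .
$$
They belong to the pairs $(\wt A_2,P_2)$ and $(A_1,P_3)$. We state this
result as theorem \ref{main} and give a simpler proof. The other integrals
examined in \cite{GH} are not discussed here.

The only earlier proof known to us is the original one. It lists double
cosets by reduced words, and it uses a table of structure constants to
write the embedding $Sp_6\to Sp_{14}$ in matrices. The second integral is
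then unfolded by alternating between expansions of the theta function and
of the cusp form, with explicit computations in the Weil representation at
each stage. For the first integral, the vanishing of the non-open double
cosets is stated without proof. Explicit methods of the same kind are used
for a related integral in $F_4$ by Bump and Ginzburg \cite{BG}, and
recently by Ma \cite{Ma}.

Two observations replace these computations. First, in both cases every
double coset contains a Weyl element. In suitable coordinates it is
therefore described by a signed permutation of $(2,1,1,0)$, and the reason
for its vanishing can be seen from this vector. Second, for the theta
function we use the polarization given by the grading $(3,1,1)$ of $Sp_6$.
The theta function then unfolds along one flag, and we end by evaluating a
Schwartz function at a vector of degree $-1$. The Whittaker character is
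read off from the two weights of that vector. The cusp form is expanded
only once, along a single root.

Several ingredients are not new. The general scheme of unfolding and the
first of the three steps in proposition \ref{flag} come from \cite{GH}. So
does the treatment of the open orbit for $G_2$ once the stabilizer is
known; the expansion used there goes back to Piatetski-Shapiro, Rallis and
Schiffmann \cite{PRS}. Lemma \ref{cosets} reflects the fact that
$(SO_7,G_2)$ is a spherical pair of minimal rank, for which see Ressayre
\cite{Re}. We prove it directly over a number field, by an elimination
like the one applied to the seven dimensional representation in \cite{BG}
and \cite{Ma}. Lemma \ref{hecke} is the usual step in the expansion of
Piatetski-Shapiro and Shalika \cite{Sh}.

Sections \ref{notations} and \ref{integrals} contain the notations and the
statement. The unfolding occupies sections \ref{general} to \ref{sp6}.
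The last two sections supply points which \cite{GH} leaves implicit.
Section \ref{euler} derives the Euler product from the Whittaker integrals,
and the appendix justifies the interchanges of sums and integrals. As in
\cite{GH}, the local factors are not computed.

\section{\bf Basic notations}\label{notations}

Let $F$ be a number field with adele ring $\A$, and let $\psi$ be a
nontrivial character of $F\bs\A$. Put $[G]=G(F)\bs G(\A)$. If $\Delta$ is
unipotent, then $[\Delta]$ has volume one, and we write
$\Psi^\Delta(h)=\int_{[\Delta]}\Psi(nh)\,dn$.

Let $H$ be the split group $F_4$, with split maximal torus $T$ and Weyl
group $W$. Let $e_0,\dots,e_3$ be an orthonormal basis of $\R^4$. For
either $\kappa=1$ or $\kappa=2$, the roots of $H$ can be realized as
$$
\pm e_i\pm e_j\quad(i\neq j),\qquad \pm\kappa e_i,\qquad
\tfrac\kappa2(\pm e_0\pm e_1\pm e_2\pm e_3).
$$
We take $\kappa=1$ for the first integral and $\kappa=2$ for the second.
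Root groups are denoted by $U_\alpha=\{x_\alpha(r)\}$ and root spaces by
$\fh_\alpha=FX_\alpha$. Of the structure constants we use only that
$[X_\alpha,X_\beta]\ne0$ when $\alpha+\beta$ is a root.

For $\lambda=(\lambda_0,\dots,\lambda_3)$, let
$P_\lambda=M_\lambda N_\lambda$ be the parabolic subgroup whose Levi part
has the roots with $(\alpha,\lambda)=0$ and whose unipotent radical has
those with $(\alpha,\lambda)>0$. Set
$$
M=M_{e_0},\qquad U=N_{e_0},\qquad \lambda^\circ=(-2,1,1,0),\qquad
P=M_PN_P=P_{\lambda^\circ}.
$$
The derived group of $M_P$ is $SL_2\times SL_3$. Hence $W\lambda^\circ$
has $1152/12=96$ elements, and these are the signed permutations of
$(2,1,1,0)$. In the numbering of \cite{GH}, the groups $MU$ and $P$ are
conjugate to $P_4$ and $P_2$ if $\kappa=1$, and to $P_1$ and $P_3$ if
$\kappa=2$.

We next define a subgroup $C$ of $M$, with maximal torus $T_C=T\cap C$, and
a maximal unipotent subgroup $N$ of $C$.

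\subsection{The case $\kappa=1$}
The derived group of $M$ is $\Spin_7$. It acts on $U/(U,U)$ by the spin
representation, with weights $\frac12(\pm e_1\pm e_2\pm e_3)$. Let $\ell$
be a linear form on $U/(U,U)$ which is nonzero on exactly the two roots
$$
\beta_\pm=\tfrac12e_0\pm\tfrac12(e_1+e_2+e_3),
$$
and put $\psi_U=\psi\circ\ell$. The invariant quadratic form pairs opposite
weights, so it does not vanish at $\ell$. The stabilizer $C$ of $\ell$ in
$M$ is therefore the split group $G_2$ (\cite{Ig}, proposition 4). The
reflection in $e_1$ takes $\beta_\pm$ to the two roots used in \cite{GH}.

The characters $e_0$ and $e_1+e_2+e_3$ are trivial on $T_C$. Let
$\{i,j,k\}=\{1,2,3\}$. The long root spaces of $C$ are the
$\fh_{e_i-e_j}$. The space of the short root $\pm e_i$ is a line in
\begin{equation}\label{short}
\fh_{\pm e_i}\oplus\fh_{\mp(e_j+e_k)}.
\end{equation}
This line is neither of the summands, because neither summand kills $\ell$.
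We let $N$ have the simple roots $a=e_2$ and $b=e_1-e_2$.

\subsection{The case $\kappa=2$}
Let $C=Sp_6$ be the derived group of $M$. We let $N$ have the simple roots
$e_1-e_3$, $e_3-e_2$ and $2e_2$. The group $U$ is a Heisenberg group with
center $Z=U_{2e_0}$. Let $V$ be the sum of its other root spaces, with the
symplectic form given by $[v,v']=\la v,v'\ra X_{2e_0}$. We regard $V$ as a
subset of $U$ by the exponential map. The weights of $T_C$ in $V$ are
$$
\pm e_1,\quad\pm e_2,\quad\pm e_3,\qquad \pm e_1\pm e_2\pm e_3 .
$$

\subsection{Common conventions}
A triple $\mu$ stands for $(0,\mu_1,\mu_2,\mu_3)$, and we put
$C_\mu=C\cap N_\mu$. If $\mu\ne0$, with $\mu_1+\mu_2+\mu_3=0$ in case
$\kappa=1$, then $C_\mu$ is the unipotent radical of a proper parabolic
subgroup of $C$. For $\kappa=2$, let $V^\mu$ be the sum of the weight
spaces of $V$ with $(\alpha,\mu)\ge0$. Finally, put
$$
J=CU,\qquad X=U\cap P,\qquad D=(N\cap P)X .
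$$
Elements of $J$ are written $j=ug$ with $u\in U$ and $g\in C$. Since
$P_\lambda$ and $MU$ both contain $T$, we have
$J\cap P_\lambda=(C\cap P_\lambda)(U\cap P_\lambda)$.

\section{\bf The Global Integrals}\label{integrals}

Let $\tau$ be an automorphic representation of $M_P(\A)$. Let $f=f_s$ be a
section of $\Ind_{P(\A)}^{H(\A)}\tau\delta_P^s$, viewed as a complex valued
function, and let $E_\tau(h,s)=\sum_{P(F)\bs H(F)}f(\gamma h)$. Using $P$
in place of its standard conjugate translates $f$ on the left by a Weyl
element and does not change $E_\tau$.

If $\kappa=1$, let $\vph$ be a cusp form on $C(\A)$, and set
$\Phi(ug)=\vph(g)\psi_U(u)$.

If $\kappa=2$, put
$$\nu=(3,1,1),\qquad L=V^\nu .$$
Every weight of $V$ has odd degree with respect to $\nu$, so $L$ is
Lagrangian. Its weights are $e_1,e_2,e_3$ and $e_1\pm e_2\pm e_3$. Let
$L^-$ be the sum of the remaining weight spaces. Let $\omega$ be the Weil
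representation of $U(\A)\rtimes\wt C(\A)$ with central character $\psi$,
realized on the Schwartz space of $L^-(\A)$ \cite{We}. For a Schwartz
function $\phi$, put
$$\theta(j)=\sum_{\xi\in L^-(F)}\omega(j)\phi(\xi).$$
The space of these automorphic functions does not depend on the
polarization. Let $\vph$ be a genuine cusp form on $\wt C(\A)$, and set
$\Phi(ug)=\vph(g)\theta(ug)$. The group $C(F)$ and unipotent subgroups are
lifted to $\wt C(\A)$ in the canonical way. Fix nonzero vectors
$v_1,v_2\in L^-(F)$ of weights $-e_2$ and $-e_1+e_2+e_3$, and put
$\xi_0=v_1+v_2$.

In both cases $\Phi$ is a function on $[J]$, and the global integral is
$$
I(s)=\il_{[J]}\Phi(j)E_\tau(j,s)\,dj .
$$
By the rapid decay of $\vph$, it converges away from the poles of $E_\tau$
and is meromorphic in $s$. For a generic character $\chi$ of $[N]$, put
$W_\vph(g)=\int_{[N]}\vph(ng)\chi(n)\,dn$.

\begin{theorem}[Ginzburg--Hundley]\label{main}
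Let $\re(s)$ be large.
\begin{enumerate}
\item[(a)] Let $\kappa=1$. Assume that all Whittaker coefficients of $\tau$
along the factor $SL_3$ vanish. Then, for any generic character $\chi$,
$$
I(s)=\il_{D(\A)\bs J(\A)}W_\vph(g)\,\psi_U(u)\,f_W(ug)\,du\,dg,
$$
where
$f_W(h)=\int_{[U_b]}\int_{[X]}f(xnh)\psi_U(x)\chi(n)^{-1}\,dx\,dn$.
\item[(b)] Let $\kappa=2$. Assume that $\tau$ is a character. Then, for the
generic character $\chi$ of lemma \ref{character},
$$
I(s)=\il_{D(\A)\bs J(\A)}W_\vph(g)\,\omega(ug)\phi(\xi_0)\,f(ug)\,du\,dg .
$$
\end{enumerate}
Both integrals converge absolutely. In both cases the only element of
$P(F)\bs H(F)/J(F)$ which contributes is the class of the identity, which
is the open orbit.
\end{theorem}

The assumption in (a) holds in the situation of \cite{GH}, where
$\tau=\tau_1\times\tau_2$ with $\tau_1$ generic on $GL_2$ and $\tau_2$
attached to the orbit $(21)$ of $GL_3$.

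\section{\bf Unfolding the Eisenstein series}\label{general}

\begin{lemma}\label{cosets}
Every double coset in $P(F)\bs H(F)/J(F)$ contains an element which
normalizes $T$.
\end{lemma}

\begin{proof}
By the Bruhat decomposition, $H(F)=\bigcup_{w\in W}P(F)wM(F)U(F)$. If
$\kappa=2$, then $M(F)=T(F)C(F)$ and we are done.

Let $\kappa=1$. The group $M\cap w^{-1}Pw$ contains a Borel subgroup
$B\supset T$ of $M$. It suffices to move a given $v\in M(F)\ell$ to $\ell$
by an element of $B(F)$ followed by an element of $M(F)$ normalizing $T$.

Order the eight spin weights by a generic linear function which is positive
on the roots of $B$. Let $\eta$ be the lowest weight at which $v$ has a
nonzero component. A higher weight $\eta'\ne-\eta$ differs from $\eta$ in
one or two signs, so $\eta'-\eta$ is a root of $B$. An element of
$U_{\eta'-\eta}(F)$ removes the component of $v$ at $\eta'$ without changing
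the lower components. Proceeding upward, we arrange that $v$ is supported
on $\pm\eta$. Both components are nonzero, since the quadratic form does not
vanish at $v$.

A Weyl element of $M$ now gives $v$ the same support as $\ell$. The
cocharacters $e_0\pm e_1$ scale the two components independently, so an
element of $T(F)$ takes $v$ to $\ell$.
\end{proof}

To a representative $w$ attach $\lambda=w^{-1}\lambda^\circ$ and
$f_\lambda(h)=f(wh)$. Then $w^{-1}Pw=P_\lambda$, and $I(s)$ is the sum over
the double cosets of the integrals
$$
I_\lambda=\il_{(J\cap P_\lambda)(F)\bs J(\A)}\Phi(j)f_\lambda(j)\,dj .
$$
We may change $\lambda$ by any Weyl element represented in $C(F)$. For
$\kappa=2$ this allows all signed permutations of
$(\lambda_1,\lambda_2,\lambda_3)$. For $\kappa=1$ it allows permutations and
the simultaneous change of the three signs. Indeed, these preserve
$\{\beta_+,\beta_-\}$, and their representatives can be corrected by $T(F)$
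as above.

Terms will be discarded by means of the following remark.

\begin{lemma}\label{vanish}
Let $S\subset J$ be a subgroup with a normal unipotent subgroup $\Delta$.
Let $\Psi$ and $f'$ be functions on $S(F)\bs J(\A)$ whose product is
integrable, with $f'$ left invariant under $\Delta(\A)$. If
$\Psi^{\Delta_0}=0$ for some subgroup $\Delta_0\subset\Delta$, then
$\int_{S(F)\bs J(\A)}\Psi f'=0$.
\end{lemma}

\begin{proof}
Since $\Delta$ is unipotent, $\Delta_0$ is joined to $\Delta$ by a chain of
subgroups, each normal in the next. Integrating in stages gives
$\Psi^\Delta=0$. Now integrate over $[\Delta]$ first.
\end{proof}

In both cases the Whittaker function will come from the next lemma.

\begin{lemma}\label{hecke}
Let $\alpha$ be a simple root of $N$, and let $N'\subset N$ be the product
of all the other root groups. Let $T_1\subset T_C$ be a torus which
$\alpha$ maps isomorphically onto $GL_1$, and on which the other simple
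roots are trivial. Then
$$
\il_{[N']}\vph(ng)\chi(n)\,dn=\sum_{t\in T_1(F)}W_\vph(tg).
$$
\end{lemma}

\begin{proof}
Expand the left side along the root group of $\alpha$. The constant term
vanishes by cuspidality. The group $T_1(F)$ fixes $\chi|_{N'}$ and permutes
the other terms simply transitively.
\end{proof}

\section{\bf The integral for $G_2$}\label{g2}

In this section $\kappa=1$, and we prove part (a) of the theorem.

\begin{lemma}
Only the double coset of $\lambda^\circ$ contributes to $I(s)$.
\end{lemma}

\begin{proof}
We apply lemma \ref{vanish} with $\Delta=J\cap N_\lambda$. If
$(\beta,\lambda)>0$ for $\beta=\beta_+$ or $\beta_-$, take
$\Delta_0=U_\beta$, on which $\psi_U$ is nontrivial. Otherwise
$$|\lambda_1+\lambda_2+\lambda_3|\le-\lambda_0 .$$
Up to the changes allowed above, the signed permutations of $(2,1,1,0)$
which satisfy this are $\lambda^\circ$ and
$$
(0,2,-1,-1),\qquad(-2,1,-1,0),\qquad(-1,2,-1,0).
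$$
Put $\mu=(2,-1,-1)$ in the first case and $\mu=(1,-1,0)$ in the other two.
Every root of $M$ which is positive on $\mu$ is positive on $\lambda$. This
is obvious in the first two cases. In the third, the roots in question are
$e_1$, $-e_2$, $e_1-e_2$, $e_1\pm e_3$ and $-e_2\pm e_3$. So we may take
$\Delta_0=C_\mu$, and $\Phi^{\Delta_0}=0$ by cuspidality.
\end{proof}

We now find the stabilizer. Let $R=GL_2\cdot N_R$ be the standard parabolic
subgroup of $C$ whose Levi part has the roots $\pm b$. The commutator
subgroup $N_R'$ of $N_R$ has the roots
$$2a+b=-e_3,\qquad 3a+b=e_2-e_3,\qquad 3a+2b=e_1-e_3 .$$
The long root spaces of $C$ which lie in the Lie algebra of $P$ are those of
$\pm b$, $e_2-e_3$ and $e_1-e_3$. A short root space lies there only if
both summands in \eqref{short} do, and this happens only for $-e_3$. Thus
the identity component of $C\cap P$ is $GL_2\cdot N_R'$. In particular
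$C\cap P$ lies in the normalizer of $N_R'$, which is the maximal subgroup
$R$. Subgroups of $N_R$ are connected, so
$$C\cap P=GL_2\cdot N_R' .$$

The roots of $X$ are $\beta_+$ and $\beta_+-e_3$. The orbit therefore has
dimension $29-9=20$ and is open. No other double coset lies in this orbit:
it would have $\lambda_0=-2$, and the stabilizer for $(-2,1,-1,0)$ has
dimension $11$.

The factor $SL_2$ of $M_P$ has the roots $\pm b$. The factor $SL_3$ has the
maximal unipotent subgroup $XU_{-e_3}$, with simple roots $\beta_+$ and
$-e_3$. Put
$$f_X(h)=\il_{[X]}f(xh)\psi_U(x)\,dx,$$
and expand this function along $U_{-e_3}$. The nonconstant terms are
Whittaker coefficients along $SL_3$, so they vanish. Hence $f_X$ is left
invariant under $U_{-e_3}(\A)$. Since $N_R'\subset U_{-e_3}N_P$, it is left
invariant under $N_R'(\A)$ as well. Integrating over $[X]$ and $[N_R']$, we
get
\begin{equation}\label{g2open}
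I(s)=\il_{GL_2(F)N_R'(\A)X(\A)\bs J(\A)}
\vph^{N_R'}(g)\,\psi_U(u)\,f_X(ug)\,du\,dg .
\end{equation}

Expand $\vph^{N_R'}$ along the plane $N_R/N_R'$. The constant term vanishes
by cuspidality. The other characters form one orbit under $GL_2(F)$, and
the stabilizer of $\chi|_{N_R}$ is $T_1U_b$, where $T_1=\ker a$. Lemma
\ref{hecke}, with $\alpha=b$, gives
$$
\vph^{N_R'}(g)=\sum_{\gamma\in U_b(F)\bs GL_2(F)}W_\vph(\gamma g).
$$
Substitute this in \eqref{g2open}, combine the sum with the integral, and
integrate over $[U_b]$. Since $D=U_bN_R'X$, the result is the formula in
part (a).

\section{\bf Fourier coefficients of theta functions}\label{theta}

In this section and the next, $\kappa=2$. For $\xi\in V(F)$, put
$\theta_\xi(j)=\omega(\xi j)\phi(0)$. In the Schr\"odinger model, the
functional $\phi\mapsto\phi(0)$ is invariant under $L(\A)$, and under the
adelic points of any unipotent subgroup of $C$ which preserves $L$. In
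particular, $\theta_\xi$ depends only on $\xi$ modulo $L(F)$. For
$\xi\in L^-(F)$ we have $\theta_\xi(j)=\omega(j)\phi(\xi)$.

The commutation rule in $U$ gives
$\theta_\xi(lj)=\psi(\la\xi,l\ra)\theta_\xi(j)$ for $l\in L(\A)$. Hence, for
a subspace $Y\supset L$ of $V$, the Fourier coefficients of $\theta$ along
$Y^\perp$ are
\begin{equation}\label{coefficient}
\theta_{\xi+Y}(j):=\il_{[Y^\perp]}\theta(lj)\psi(-\la\xi,l\ra)\,dl
=\sum_{\eta\in(\xi+Y(F))/L(F)}\theta_\eta(j).
\end{equation}

\begin{lemma}\label{rules}
\begin{enumerate}
\item[(i)] If $\gamma\in C(F)$ preserves $Y$, then
$\theta_{\xi+Y}(\gamma j)=\theta_{\gamma^{-1}\xi+Y}(j)$.
\item[(ii)] If a unipotent subgroup of $C$ preserves $L$ and $\xi+L$, then
its adelic points $n$ satisfy
$\theta_\xi(nj)=\psi(\frac12\la n\xi,\xi\ra)\theta_\xi(j)$.
\item[(iii)] If $\xi+Y\subset V^\mu$, then $\theta_{\xi+Y}$ is left
invariant under $C_\mu(\A)$. Consequently
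$(\vph\,\theta_{\xi+Y})^{C_\mu}=0$ when $\mu\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the integral in \eqref{coefficient} and the
automorphy of $\theta$.

For (ii), write $n^{-1}\xi=\xi+l$ with $l\in L(\A)$. Then
$$
\exp(\xi)\,n=n\exp(l)\exp(\xi)\,x_{2e_0}(\tfrac12\la\xi,l\ra),
$$
and $\la\xi,l\ra=\la n\xi,\xi\ra$.

For (iii), we have $L\subset V^\mu$, and so $(V^\mu)^\perp\subset L$. The
group $C_\mu$ acts trivially on $V^\mu/(V^\mu)^\perp$. Hence (ii) applies to
each $\eta$ in \eqref{coefficient}, and
$\la n\eta,\eta\ra=\la n\eta-\eta,\eta\ra=0$. The last assertion follows
from the cuspidality of $\vph$.
\end{proof}

\section{\bf The integral with a theta function}\label{sp6}

We now prove part (b). Since $\tau$ is a character, $f_\lambda$ is left
invariant under the adelic points of every root group in $P_\lambda$.

\begin{lemma}
Only the double coset of $\lambda^\circ$ contributes to $I(s)$.
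\end{lemma}

\begin{proof}
If $\lambda_0\ge0$, apply lemma \ref{vanish} with $\Delta=Z$. If
$\lambda_0=-2$, we may take $\lambda=\lambda^\circ$. There remains
$\lambda=(-1,2,1,0)$. With $\mu=(2,1,0)$ we have
$U\cap P_\lambda=(V^\mu)^\perp$, and the unipotent radical of
$J\cap P_\lambda$ is $\Delta=C_\mu(V^\mu)^\perp$. By lemma
\ref{rules}(iii), $\Phi^\Delta=(\vph\,\theta_{V^\mu})^{C_\mu}=0$.
\end{proof}

The group $Q=C\cap P$ is the parabolic subgroup
$(GL_2\times SL_2)C_{(1,1,0)}$, and $X$ is the plane in $V$ with weights
$e_1+e_2\pm e_3$. The orbit has dimension $36-16=20$ and is open. Averaging
over $[X]$ gives
\begin{equation}\label{spopen}
I(s)=\il_{(QX)(F)\bs J(\A)}\vph(g)\,\theta_{X^\perp}(j)\,f(j)\,dj .
\end{equation}
For $t\in T_C$ write $t_i=e_i(t)$. Define
$$
Q_1=\{t:t_2=1\}\cdot SL_2\cdot C_{(2,1,0)},\qquad
T_1=\{t:t_2=1,\ t_1=t_3\},
$$
where $SL_2$, as above, has the roots $\pm2e_3$.

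\begin{prop}\label{flag}
We have
$$
\theta_{X^\perp}(j)=\theta_{V^{(1,1,0)}}(j)
+\sum_{\gamma\in Q_1(F)\bs Q(F)}\theta_{v_1+V^{(2,1,0)}}(\gamma j)
+\sum_{\gamma\in(T_1C_\nu)(F)\bs Q(F)}\theta_{\xi_0}(\gamma j).
$$
\end{prop}

\begin{proof}
Consider the flag
$$
Y_0=X^\perp\ \supset\ Y_1=V^{(1,1,0)}\ \supset\ Y_2=V^{(2,1,0)}\ \supset\ L .
$$
Its quotients have the following weights.
$$
\begin{array}{|c|c|c|}\hline
Y_0/Y_1&Y_1/Y_2&Y_2/L\\ \hline
-e_1,\ -e_2&-e_1+e_2\pm e_3&-e_3\\ \hline
\end{array}
$$
We split the sum \eqref{coefficient} into cosets of $Y_1$, then of $Y_2$,
then of $L$. Each time we collect the cosets into orbits by lemma
\ref{rules}(i).

The group $Q$ acts on the plane $Y_0/Y_1$ through $GL_2$. It is transitive
on the nonzero vectors, and the stabilizer of $v_1$ is $Q_1$. Hence
$$
\theta_{Y_0}(j)=\theta_{Y_1}(j)
+\sum_{Q_1(F)\bs Q(F)}\theta_{v_1+Y_1}(\gamma j).
$$

The group $Q_1$ preserves $Y_2$. It also fixes $v_1$ modulo $Y_2$, because
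its Levi part fixes $v_1$, and $v_1$ has degree $-1$ with respect to
$(2,1,0)$. Its factor $SL_2$ is transitive on the nonzero vectors of the
plane $Y_1/Y_2$. The stabilizer of $v_2$ in this plane is
$Q_2=T_1U_{2e_3}C_{(2,1,0)}$. Hence
$$
\theta_{v_1+Y_1}(j)=\theta_{v_1+Y_2}(j)
+\sum_{Q_2(F)\bs Q_1(F)}\theta_{\xi_0+Y_2}(\gamma j).
$$

Finally, $Q_2=T_1C_\nu U_{e_2-e_3}$ preserves $L$. The torus $T_1$ fixes
$\xi_0$. The group $C_\nu$ fixes $\xi_0$ modulo $L$, because $\xi_0$ has
degree $-1$ with respect to $\nu$. The element $x_{e_2-e_3}(r)$ adds to
$\xi_0$ the vector $r[X_{e_2-e_3},v_1]$, of weight $-e_3$. So $U_{e_2-e_3}$
is simply transitive on the line $(\xi_0+Y_2)/L$, and
\[
\theta_{\xi_0+Y_2}(j)
=\sum_{(T_1C_\nu)(F)\bs Q_2(F)}\theta_{\xi_0}(\gamma j).\qedhere
\]
\end{proof}

\begin{lemma}\label{character}
There is a generic character $\chi$ of $[N]$ such that
$\theta_{\xi_0}(nj)=\chi(n)\theta_{\xi_0}(j)$ for all $n\in C_\nu(\A)$.
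\end{lemma}

\begin{proof}
By lemma \ref{rules}(ii), $C_\nu(\A)$ acts by the character
$\psi(\frac12\la n\xi_0,\xi_0\ra)$. With respect to $\nu$, the vector
$\xi_0$ has degree $-1$, and the roots $\alpha$ of $C_\nu$ have degree at
least $2$. Therefore
$$\la x_\alpha(r)\xi_0,\xi_0\ra=r\la X_\alpha\xi_0,\xi_0\ra .$$
The form $\la X_\alpha v,v'\ra$ is symmetric in $v$ and $v'$. It vanishes on
$(v_i,v_k)$ unless the weights of $v_i$ and $v_k$ add up to $-\alpha$. The
pair $(v_1,v_1)$ gives $\alpha=2e_2$, the pair $(v_2,v_1)$ gives
$\alpha=e_1-e_3$, and the pair $(v_2,v_2)$ gives no root. In the first two
cases the value is nonzero, since $X_\alpha v_i$ is a nonzero vector of
weight $e_2$.

Thus the character is nontrivial on exactly the roots $2e_2$ and $e_1-e_3$.
As $N=U_{e_3-e_2}C_\nu$, it extends to a generic character of $[N]$.
\end{proof}

Substitute proposition \ref{flag} in \eqref{spopen}, and combine the sums
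with the integral. We obtain three integrals, over the quotients of $J(\A)$
by the rational points of $QX$, $Q_1X$ and $T_1C_\nu X$.

The first two vanish by lemmas \ref{vanish} and \ref{rules}(iii), with
$\Delta=C_\mu X$ and $\Delta_0=C_\mu$. For the first take $\mu=(1,1,0)$. For
the second take $\mu=(1,0,0)$; then $C_\mu$ is normal in $Q_1$ and
$v_1+V^{(2,1,0)}\subset V^\mu$.

In the third, integrate over $[C_\nu]$ and use lemma \ref{character}. Since
$D=C_\nu X$, this gives
$$
I(s)=\il_{T_1(F)D(\A)\bs J(\A)}
\Big(\il_{[C_\nu]}\vph(ng)\chi(n)\,dn\Big)\theta_{\xi_0}(j)f(j)\,dj .
$$
Lemma \ref{hecke}, with $\alpha=e_3-e_2$, now yields the formula in part (b).

\medskip
{\bf Remark:} In \cite{GH} the Lagrangian is $V^{(1,1,1)}$, which differs
from $L$ in one weight. The final formula there has one more integration,
over $U_{e_1-e_3}(\A)$. That integration is the partial Fourier transform
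between the two Schr\"odinger models.

\section{\bf The Euler product}\label{euler}

In \cite{GH} the argument ends with the Whittaker integrals. For
completeness we check that their integrands factor. We treat the
archimedean places together.

\begin{cor}
Assume that $\vph$ lies in an irreducible cuspidal representation. In case
(a), assume also that $\tau=\tau_1\times\tau_2$, with $\tau_1$ and $\tau_2$
irreducible automorphic representations of $GL_2(\A)$ and $GL_3(\A)$. Then,
for factorizable data and $\re(s)$ large,
$I(s)=I_\infty(s)\prod_{v<\infty}I_v(s)$, where the factors are the local
versions of the integrals in theorem \ref{main}.
\end{cor}

\begin{proof}
At a finite place, an irreducible admissible representation of $G_2$, $GL_2$
or $\wt{Sp}_6$ has at most one Whittaker functional, up to scalars, for a
given generic character \cite{Sh}, \cite{Sz}. This settles case (b).

In case (a), $f_W$ is formed from the Whittaker functional of $\tau_1$ and
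a functional $\Lambda$ on $\tau_2$. By section \ref{g2}, up to an
automorphism of $GL_3$, the group $X$ is the unipotent radical of the
mirabolic subgroup, and $\Lambda$ is integration over the upper triangular
unipotent group against $\psi(n_{23})$. Let $\rho$ be the component of
$\tau_2$ at a finite place $v$. The functionals on $\rho$ with the
equivariance of $\Lambda$ form the dual of the second derivative
$\rho^{(2)}$. The highest derivative of an irreducible representation is
irreducible (\cite{Z}, theorem 8.1). So $\dim\rho^{(2)}\le1$, as required,
provided that $\rho$ is not generic.

Suppose that $\rho$ is generic. The bottom piece $\rho_0$ of its mirabolic
filtration is then nonzero. It is killed by the functionals just described
and by all $X(F_v)$-invariant functionals (\cite{BZ}, 3.2 and 3.5). Take a
nonzero factorizable form in $\tau_2$ whose component at $v$ lies in
$\rho_0$, and expand it along $X$ at a point $g$ with $g_v=1$. The constant
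term vanishes. The other terms are the values of $\Lambda$ on the translates
of the form by $\gamma g$, with $\gamma\in GL_2(F)$, and they vanish too. By
weak approximation the form is zero, a contradiction.
\end{proof}

\section{\bf Appendix}

Here we check that the sums and integrals above may be interchanged when
$\sigma=\re(s)$ is large. Cusp forms decay rapidly, while $\theta$ and
$\sum_\gamma|f(\gamma h)|$ have moderate growth (\cite{MW}, I.2 and II.1).
This justifies the decomposition into the $I_\lambda$, their vanishing, and
formulas \eqref{g2open} and \eqref{spopen}. It also covers the first term of
proposition \ref{flag}, which is bounded by $\sup_{u}|\theta(ug)|$. It
remains to treat the two Whittaker integrals and the other two terms of
that proposition.

\subsection{Heights}
For $y\in\A^n$ put $\|y\|=\prod_v\max(1,|y_1|_v,\dots,|y_n|_v)$. On an
affine variety, define $\|\cdot\|$ by a closed embedding. For an idele $x$
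we have $\|x^{-1}\|=\|x\|/|x|$. Computing place by place, we find
\begin{equation}\label{tate}
\il_{\A^n}\|y\|^{-m}dy<\infty\quad(m>n+1),\qquad
\il_{\A^\times}\|x\|^{-m}|x|^r\,d^\times x<\infty\quad(1<r<m-1).
\end{equation}

Extend $\delta_P$ to $H(\A)$ by the Iwasawa decomposition. On $T_C(\A)$ it
equals $|t_1t_2|^c$ for some $c>0$, where $t_i=e_i(t)$. For $y$ an adelic
point of either of the affine spaces $D\bs NU$ and $X\bs U$, we claim that
\begin{equation}\label{height}
\delta_P(y)\ll\|y\|^{-\epsilon}\qquad\text{for some }\epsilon>0 .
\end{equation}
Indeed, let $v$ be an extremal weight vector, in a representation of $H$,
whose line has stabilizer $P$. The coordinate of $y^{-1}v$ along $v$ is
$1$, so $\delta_P(y)$ is comparable to a negative power of $\|y^{-1}v\|$.
Orbits of unipotent groups on affine varieties are closed (\cite{Sp},
2.4.14). Hence the coordinates of $y$ are polynomials in those of
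$y^{-1}v$, and the claim follows.

Let $K$ be a maximal compact subgroup of $C(\A)$ in good position. By a
monomial we mean a product of real powers of the $|t_i|$, with exponents
independent of $s$.

\subsection{The Whittaker integrals}
Write $j=tyk$ with $t\in T_C(\A)$, $y\in(D\bs NU)(\A)$ and $k\in K$. The
Jacobian is a monomial. The cusp form has bounded derivatives and is right
invariant under a compact open subgroup at the finite places. This gives
the usual estimate
$$W_\vph(tyk)\ll_m\prod_\alpha\|\alpha(t)\|^{-m}\qquad\text{for all }m,$$
where $\alpha$ runs over the simple roots of $N$. By moderate growth and
\eqref{height}, the rest of the integrand is
$$\ll(\|t\|\,\|y\|)^r\,|t_1t_2|^{c\sigma}\,\|y\|^{-\epsilon\sigma},$$
with $r$ independent of $s$. This remains true with the absolute value
inside the integrals which define $f_W$.

Now $e_1+e_2$ equals $2a+b$ if $\kappa=1$, and it equals
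$(e_1-e_3)+(e_3-e_2)+2e_2$ if $\kappa=2$. In both cases every simple root
has a positive coefficient. Convergence follows from \eqref{tate} on taking
first $\sigma$ and then $m$ large.

\subsection{The last two terms of proposition \ref{flag}}
For the third term we must integrate $|\vph\,\theta_{\xi_0}f|$ over
$(T_1C_\nu X)(F)\bs J(\A)$. Write
$$
j=n\,t\,x_{e_2-e_3}(z)\,u\,k,\qquad
n\in[C_\nu],\quad z\in\A,\quad u\in(X\bs U)(\A),\quad k\in K,
$$
and use the coordinates
$$
d=t_1t_2\in F^\times\bs\A^\times,\qquad p=t_2\in\A^\times,\qquad
q=t_1/(t_2t_3)\in\A^\times .
$$
Up to constants, the coordinates of $x_{e_2-e_3}(-z)t^{-1}\xi_0$ are $p$,
$q$, $zp$ and zeros, and $u$ acts by a translation and a phase. As $\phi$
is a Schwartz function, $|\theta_{\xi_0}(j)|$ is bounded, for every $m$, by
a constant times a fixed monomial times
\begin{equation}\label{schwartz}
\|u\|^{3m}\big(\|p\|\,\|q\|\,\|zp\|\big)^{-m}.
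\end{equation}

For the second term, the last step of proposition \ref{flag} also gives
$$\theta_{v_1+Y_2}(j)=\sum_{r\in F}\theta_{v_1}(x_{e_2-e_3}(r)j).$$
We use the same coordinates, except that now $q=1/t_3$. By reduction theory
for the factor $SL_2$ of $Q_1$, we may restrict to a set on which $\|q\|$ is
bounded. On this set $|\theta_{v_1}(j)|$ satisfies the bound
\eqref{schwartz} too.

In both cases $f(j)\ll|d|^{c\sigma}\|u\|^{-\epsilon\sigma}$. For $m>2$ and
$\sigma$ large in terms of $m$, the integrals over $z$ and $u$ converge by
\eqref{tate}. Apart from $\vph$, they leave a fixed monomial times
$|d|^{c\sigma}\|p\|^{-m}\|q\|^{-m}$.

Finally, $\vph(g)\ll|\varpi(t)|^{-1}$ for every weight $\varpi$ which is
dominant for the ordering $e_1>e_2>e_3>0$. To see this, let $v$ be a
rational vector of highest weight $\varpi$. Then $|\varpi(t)|^{-1}$ is
comparable to the product of the local norms of $g^{-1}v$. For nonzero
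rational vectors this product is at least $1$. So $|\varpi(t)|$ is bounded
by a power of $\inf_{\gamma\in C(F)}\|\gamma g\|$, and rapid decay applies.

Take $\varpi=A(2e_1+e_2+e_3)$. Then $|\varpi(t)|^{-1}$ equals
$|p^3q/d^3|^A$ for the third term and $|pq/d^2|^A$ for the second. Choose
$A$, and then $m$, so large that the integrals over $p$ and $q$ converge by
\eqref{tate}. For large $\sigma$ the integral over $|d|\le1$ then converges.
On $|d|\ge1$, add to $\varpi$ a large multiple of $e_1+e_2$; this changes
only the exponent of $|d|$. The proof of theorem \ref{main} is now complete.

\end{document}
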